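\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Span-valued 2D TQFTs via the long edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Marx and Mehta that a paracyclic structure and a $\Gamma$-structure on a $2$-Segal set extend to a unique cosymmetric structure. The extension is obtained by transport along a bijection, so no presentation of the category of finite sets is needed.
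\end{abstract}

\maketitle

\section{Introduction}

Oriented $2$-dimensional topological quantum field theories (TQFTs) are classified by commutative Frobenius algebras \cite{Abrams}. For this reason, Marx and Mehta \cite{MM} regard commutative Frobenius pseudomonoids in $\Span$, the bicategory of spans of sets, as coherent span-valued TQFTs.

These objects have a simplicial description. Stern \cite{Stern} identified pseudomonoids in $\Span$ with the $2$-Segal sets of \cite{DK,GKT}. Contreras, Mehta, and Stern \cite{CMS} then matched Frobenius structures with paracyclic structures, and commutative structures with $\Gamma$-structures. The description is completed by the main theorem of \cite{MM}: a $2$-Segal set carrying both structures extends uniquely to a \emph{cosymmetric set}, that is, a covariant functor on nonempty finite sets.

The only previous proof known to us is the one in \cite[Section 4]{MM}. It starts from presentations of the categories of finite pointed sets and nonempty finite sets. A family of squares involving the extra degeneracy maps is shown to consist of pullbacks, by pasting and a retract argument. This yields three commutation rules, from which the missing relations are verified by computations with transpositions.

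In this note we construct the extension directly. The sets $X_{n+1}$ in any $\Gamma$-set form a cosymmetric set, whose structure maps preserve the long edge of a simplex. In a $2$-Segal paracyclic set, the long edge decides whether a simplex belongs to the image of the extra degeneracy $X_n \to X_{n+1}$. These images therefore form a cosymmetric subset, and we transport its structure back to $X_\bullet$. Functoriality is automatic, and no relations have to be verified. The $2$-Segal condition is used once, to see that two degenerate simplices are equal.

Two ingredients come from \cite{MM}. The idea of studying the rotation of $X_n$ inside $X_{n+1}$ underlies \cite[Lemma 4.5]{MM}, and the cosymmetric structure on the sets $X_{n+1}$ appears in \cite[Section 5]{MM} as a source of examples. Our one lemma is a form of the unitality theorem of Feller, Garner, Kock, Proulx, and Weber \cite{FGKPW}, and we prove it from the definitions. The new step is to connect these ingredients through the long edge, which treats all maps of finite sets at once. As a by-product, the construction of \cite[Section 5]{MM} turns out to account for every $2$-Segal cosymmetric set.

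\section{Structured simplicial sets}\label{sec:structured}

This section and the next recall the definitions needed to state the theorem. Our conventions agree with \cite{MM}, except that superscripts on maps denote powers rather than degrees. We write $[n]=\{0,\dots,n\}$ for $n\geq 0$, and $\Delta$ for the simplex category.

\subsection{Paracyclic and cyclic sets}

In the \emph{paracyclic category} $\Lambda_\infty$, the morphisms $[m]\to[n]$ are the weakly increasing maps $\alpha\colon\Z\to\Z$ with $\alpha(j+m+1)=\alpha(j)+n+1$. This category is generated by $\Delta$ and the translations $j\mapsto j\pm1$. A \emph{paracyclic set} is a functor $\Lambda_\infty^\op\to\set$. It is determined by its simplicial set $X_\bullet$ and the bijections $\tau\colon X_n\to X_n$ induced by $j\mapsto j+1$. On $X_{n+1}$ we have
\begin{equation}\label{eqn:tau}
d_i\tau=\tau d_{i+1}\quad(0\leq i\leq n),\qquad d_{n+1}\tau=d_0.
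\end{equation}
The map $\tau s_0\colon X_n\to X_{n+1}$ is called the \emph{extra degeneracy}.

A paracyclic set is \emph{cyclic} if $\tau^{n+1}=\id$ on $X_n$ for every $n \geq 0$. Imposing these relations on $\Lambda_\infty$ gives the \emph{cyclic category} $\Lambda$.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-sets and cosymmetric sets}

Let $\Phi$ be the category of the sets $[n]$ and all maps between them, and let $\Phi_*$ be the subcategory of \emph{pointed} maps, meaning those that fix $0$. Functors $\Phi_*\to\set$ are called \emph{$\Gamma$-sets}, and functors $\Phi\to\set$ are called \emph{cosymmetric sets}.

There is a standard functor $\Lambda^\op\to\Phi$ (see \cite[Section 6.4]{Loday}), which is the identity on objects. It takes the face and degeneracy operators to the maps $d_i\colon[n+1]\to[n]$ and $s_i\colon[n]\to[n+1]$, and the operator $\tau$ to the rotation $t\colon[n]\to[n]$, where
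\[
d_i(k)=\begin{cases}k,&k\leq i,\\ k-1,&k>i,\end{cases}
\qquad
s_i(k)=\begin{cases}k,&k\leq i,\\ k+1,&k>i,\end{cases}
\qquad
t(k)=k-1.
\]
The values of $d_i$ and $t$ are read modulo $n+1$, so that $d_{n+1}(n+1)=0$ and $t(0)=n$.

Since $d_i$ and $s_i$ are pointed, this functor restricts to $\Delta^\op\to\Phi_*$, and so each $\Gamma$-set $Q$ has an underlying simplicial set. We abbreviate $Q(g)(x)$ to $gx$, which is consistent with the notation $d_ix$ and $s_ix$.

\section{\texorpdfstring{$2$}{2}-Segal sets}

\begin{definition}[\cite{DK,GKT}]
A simplicial set $X_\bullet$ is called \emph{$2$-Segal} if, whenever $0<i<n$, both of the following squares are pullbacks.
\[
\begin{tikzcd}
X_{n+1} \arrow[d, "d_{i+1}"'] \arrow[r, "d_0"] & X_n \arrow[d, "d_i"] \\
X_n \arrow[r, "d_0"] & X_{n-1}
\end{tikzcd}
\hspace{3em}
\begin{tikzcd}
X_{n+1} \arrow[d, "d_i"'] \arrow[r, "d_{n+1}"] & X_n \arrow[d, "d_i"] \\
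X_n \arrow[r, "d_n"] & X_{n-1}
\end{tikzcd}
\]
\end{definition}

All we will use is the following consequence of the right-hand square with $i=1$:
\begin{equation}\label{eqn:inj}
(d_1,d_m)\colon X_m\to X_{m-1}\times X_{m-1}\ \text{ is injective for } m\geq3.
\end{equation}

The \emph{long edge} of $y\in X_{n+1}$ is the edge $\ell y$ from its first vertex to its last. Thus
\[
\ell=d_1d_2\cdots d_n\colon X_{n+1}\to X_1,
\]
with $\ell=\id$ for $n=0$. In a $\Gamma$-set, $\ell$ is induced by the pointed map $[n+1]\to[1]$, $k\mapsto\min(k,1)$, which we also call $\ell$.

\section{Main result}\label{sec:main}

\begin{thm}[{\cite[Theorem 4.1]{MM}}]\label{thm:main}
Let $X_\bullet$ be a $2$-Segal set that underlies both a paracyclic set $P$ and a $\Gamma$-set $Q$. Then $P$ is cyclic, and exactly one functor $F\colon\Phi\to\set$ restricts to $P$ along $\Lambda^\op\to\Phi$ and to $Q$ along $\Phi_*\hookrightarrow\Phi$.
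\end{thm}

By \cite[Theorems 4.2 and 5.6]{CMS}, the correspondence between pseudomonoids in $\Span$ and $2$-Segal sets lifts to one between Frobenius pseudomonoids and $2$-Segal paracyclic sets, and to one between commutative pseudomonoids and $2$-Segal $\Gamma$-sets. As in \cite{MM}, the theorem therefore has the following consequence.

\begin{cor}[{\cite[Corollary 4.2]{MM}}]
Up to isomorphism, commutative Frobenius pseudomonoids in $\Span$ correspond bijectively to $2$-Segal cosymmetric sets.
\end{cor}

To prove Theorem \ref{thm:main}, we first describe the image of the extra degeneracy,
\[
Y_n=\tau s_0(X_n)\subseteq X_{n+1}.
\]

\begin{lemma}\label{lemma:image}
For every $n\geq0$:
\begin{enumerate}
\item[(a)] $d_0$ restricts to a bijection $Y_n\to X_n$, and $d_0=\tau d_{n+1}$ on $Y_n$;
\item[(b)] $Y_n=\{y\in X_{n+1}\mid \ell y\in Y_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:tau}, we have $d_0\tau s_0=\tau d_1s_0=\tau$ and $d_{n+1}\tau s_0=d_0s_0=\id$. Since $\tau$ is bijective, this gives (a).

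Part (b) is trivial for $n=0$. By induction, it suffices to show for $n\geq1$ and $y\in X_{n+1}$ that $y\in Y_n$ if and only if $d_ny\in Y_{n-1}$. Write $y=\tau z$. Then $d_ny=\tau d_{n+1}z$, so the claim becomes
\[
z\in\im s_0\iff d_{n+1}z\in\im s_0.
\]
The forward implication follows from $d_{n+1}s_0=s_0d_n$. Conversely, if $d_{n+1}z=s_0w$, then
\[
d_1s_0z=z=d_1s_1z,\qquad d_{n+2}s_0z=s_0s_0w=s_1s_0w=d_{n+2}s_1z.
\]
Hence $s_0z=s_1z$ by \eqref{eqn:inj}, and applying $d_0$ gives $z=s_0d_0z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adjoining a basepoint defines a functor $\Phi\to\Phi_*$. It sends $f\colon[m]\to[n]$ to the map $\hat f\colon[m+1]\to[n+1]$ with $\hat f(0)=0$ and $\hat f(k+1)=f(k)+1$. For any map $f$, any pointed map $g$, and the rotation $t$ of $[n]$, the following identities hold in $\Phi_*$:
\begin{equation}\label{eqn:three}
\ell\hat f=\ell,\qquad d_0\hat g=g\,d_0,\qquad d_{n+1}\hat t=d_0.
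\end{equation}
Indeed, in each case both sides fix $0$, and both send $k+1$ to $1$, $g(k)$, and $k$, respectively.

By the first identity and Lemma \ref{lemma:image}(b), $Q(\hat f)$ maps $Y_m$ into $Y_n$. The sets $Y_n$ thus form a cosymmetric set. Transporting it along the bijections $d_0\colon Y_n\to X_n$, we get a functor $F\colon\Phi\to\set$ with $F([n])=X_n$ and
\[
F(f)(d_0y)=d_0\hat fy\qquad(y\in Y_m).
\]
The other two identities, with Lemma \ref{lemma:image}(a) applied to $\hat ty\in Y_n$, give
\begin{align*}
F(g)(d_0y)&=d_0\hat gy=g\,d_0y,\\
F(t)(d_0y)&=d_0\hat ty=\tau d_{n+1}\hat ty=\tau d_0y.
\end{align*}
So $F$ restricts to $Q$, and $F(t)=\tau$. In particular $\tau^{n+1}=F(t^{n+1})=\id$ on $X_n$, so $P$ is cyclic. The restriction of $F$ to $\Lambda^\op$ has the same simplicial operators and the same $\tau$ as $P$, and therefore equals $P$.

For uniqueness, note that any map $f$ equals $t^{-f(0)}g$, where $g=t^{f(0)}f$ is pointed. This forces $F(f)=\tau^{-f(0)}Q(g)$.
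\end{proof}

\begin{remark}
The inductive step in Lemma \ref{lemma:image}(b) is equivalent to the case $i=n$ of \cite[Lemma 4.3]{MM}, whose lowest-degree instance is \cite[Lemma 4.3]{CMS}. Writing $y=\tau z$ turns it into an ordinary unitality statement. The comparison of $s_0z$ with $s_1z$ is then an elementwise shortcut through the retract argument of \cite[Proposition 2.1]{FGKPW}.
\end{remark}

\begin{remark}
The proof shows that Theorem \ref{thm:main} holds with \eqref{eqn:inj} in place of the $2$-Segal condition. Since the inverse of $d_0\colon Y_m\to X_m$ is $\tau s_0\tau^{-1}$, it also gives the formula
\[
F(f)=d_0\circ Q(\hat f)\circ\tau s_0\tau^{-1}.
\]
This formula makes sense with $\set$ replaced by any locally small category. The theorem remains true there, provided that $d_1$ and $d_m$ are jointly monic on $X_m$ for $m\geq3$, because the required equations can be checked after applying each functor $\Hom(A,-)$.
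\end{remark}

\section{The simplex construction revisited}

For a $\Gamma$-set $X_\bullet$, let $\hat X_\bullet$ be the cosymmetric set with $\hat X_n=X_{n+1}$ on which $f$ acts as $\hat f$. It is the disjoint union of the components $\hat X^u_\bullet=\ell^{-1}(u)$ for $u\in X_1$. The \emph{simplex sets} of \cite[Section 5.3]{MM} are these components in the case where $X_\bullet$ is the nerve of a commutative partial monoid. Our proof shows that all $2$-Segal cosymmetric sets are assembled from components of this kind.

\begin{cor}
A $2$-Segal cosymmetric set $F$ with underlying $\Gamma$-set $X_\bullet$ is isomorphic to $\coprod_{u\in\tau s_0(X_0)}\hat X^u_\bullet$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma:image}(b), the coproduct is $Y_\bullet$. By the uniqueness in Theorem \ref{thm:main}, $F$ is the functor obtained by transporting $Y_\bullet$ along $d_0$.
\end{proof}

We close by illustrating the proof with an example from \cite[Section 5.6]{MM}.

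\begin{example}
Take $X_n=G^n$ for an additively written abelian group $G$, with the usual $\Gamma$-structure on the nerve. An element $L\in G$ gives the paracyclic structure
\[
\tau(x_1,\dots,x_n)=(x_2,\dots,x_n,L-x_1-\dots-x_n).
\]
The long edge of a tuple is its sum, and $Y_n$ consists of the tuples $(x_0,\dots,x_n)$ with sum $L$. A map $f$ acts on such tuples by adding the entries in each fiber, which preserves the sum. The bijection $d_0\colon Y_n\to X_n$ discards the redundant entry $x_0$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Abrams}
L.~Abrams, \emph{Two-dimensional topological quantum field theories and Frobenius algebras}, J. Knot Theory Ramifications \textbf{5} (1996), 569--587.

\bibitem{CMS}
I.~Contreras, R.~A. Mehta, and W.~H. Stern, \emph{Frobenius and commutative pseudomonoids in the bicategory of spans}, J. Geom. Phys. \textbf{207} (2025), 105309; arXiv:2311.15342.

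\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Mathematics, vol.~2244, Springer, 2019.

\bibitem{FGKPW}
M.~Feller, R.~Garner, J.~Kock, M.~U. Proulx, and M.~Weber, \emph{Every $2$-Segal space is unital}, Commun. Contemp. Math. \textbf{23} (2021), 2050055; arXiv:1905.09580.

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem{Loday}
J.-L. Loday, \emph{Cyclic homology}, Grundlehren der mathematischen Wissenschaften, vol.~301, Springer, 1992.

\bibitem{MM}
S.~E. Marx and R.~A. Mehta, \emph{Coherent span-valued 2D TQFTs}, arXiv:2512.24887 (2025).

\bibitem{Stern}
W.~H. Stern, \emph{$2$-Segal objects and algebras in spans}, J. Homotopy Relat. Struct. \textbf{16} (2021), 297--361.

\end{thebibliography}

\end{document}
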